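\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ch}{\operatorname{conv}}

\title{Uncertain Convex Hulls via Sign Flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of computing the probability that a query point
lies in the convex hull of independent uncertain points with $n$
possible locations in total. Agarwal, Har-Peled, Suri, Y{\i}ld{\i}z and
Zhang solved it in $O(n\log n)$ time in the plane, and in $O(n^d)$ time
in $\R^d$ for inputs in general position. We give a short proof of their
theorem. It allows negative weights in place of probabilities, and
reflects the locations through the query point, one at a time, until the
problem becomes trivial. Each reflection costs one subproblem of lower
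dimension. The resulting algorithm takes $O(n^{d-1}\log n)$ time and
linear space, treats the unipoint and multipoint models together, and
needs no general position assumption.
\end{abstract}

\section{Introduction}

When data points come from noisy or unreliable measurements, their
convex hull is a random polytope, and a membership query is answered by
a probability. The number of possible outcomes is exponential, so an
efficient algorithm has to sum over them implicitly. The usual way is to
charge each outcome that misses the query point to a \emph{witness},
such as a distinguished supporting hyperplane. In the plane a witness is
easy to choose. In higher dimensions, making the choice and accounting
for it is the main difficulty, especially if the input is degenerate. We
show that above dimension two no witnesses are needed.

\paragraph{Uncertainty models.}
We use the two models of Agarwal et al.~\cite{ahsyz}. In the
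\emph{multipoint model} there are $m$ independent uncertain points in
$\R^d$. Each comes with a nonempty finite list of \emph{sites} and their
probabilities. It appears at one of these sites or, with the remaining
probability, not at all. The total number of sites is $n\ge m$. The
\emph{unipoint model} is the special case of one site per list. The
\emph{membership probability} $\mu(q)$ is the probability that $q$ lies
in the (closed) convex hull of the points that appear. Throughout, $d$
is a constant and arithmetic operations on reals take unit time.

\paragraph{Our results.}
The main theorem of \cite{ahsyz} (Theorems 2.1, 2.3 and 2.4 of the arXiv
version) says that, in both models, $\mu(q)$ can be computed in
$O(n\log n)$ time for $d=2$, and in $O(n^d)$ time for $d\ge3$ when the
sites and $q$ are in general position. For the unipoint model it also
asserts linear space. We prove the following.
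\begin{enumerate}
\item[(A)] For every $d\ge2$, in both models, and for arbitrary sites
and $q$, the probability $\mu(q)$ can be computed in $O(n^{d-1}\log n)$
time and $O(n)$ space (Section~\ref{sec:mem}). This contains the theorem
above. The proof is self-contained, and its step from dimension $d-1$ to
$d$ rests on a single observation about an interval on a line.
\item[(B)] For $d\ge3$, the time drops to $O(n^{d-1})$ if $O(n^2)$ space
is allowed (Appendix~\ref{app:log}). This is not needed for (A).
\end{enumerate}
The contribution is the simplicity of the proof. The running time
$O(n^{d-1})$ is already known, even with linear space.

\paragraph{Related work.}
For $d\ge3$, the proof in \cite{ahsyz} conditions on the lowest point
present, distinguishes silhouette vertices from vertices with an
``escaping facet'', and sums over the candidate facets in radial order.
Fink, Hershberger, Kumar and Suri~\cite{fhks} obtained $O(n^{d-1})$ time
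and removed the general position assumption. They reduce membership to
linear separability, which they solve with an auxiliary anchor point, an
inclusion--exclusion count and a topological sweep. Xue, Li and
Janardan~\cite{xlj} independently obtained the same time bound in
general position, by charging each outcome to a recursively defined
``extreme separator''. For the related problem of counting the
$k$-subsets whose hull contains $q$, Pilz, Welzl and
Wettstein~\cite{pww} gave a short argument that projects along a generic
$2$-flat and counts tangent hyperplanes. All of these arguments sum over
hyperplanes spanned by input points, and so must either exclude
degeneracies or treat them separately.

Our ingredients have earlier sources. The planar algorithm is the
witness-edge sweep of \cite{ahsyz}, adjusted to tolerate ties and
vanishing factors. Lemma~\ref{lem:identity} is a form of the classical
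step behind Schl\"afli's count of the regions of a central arrangement
and the theorems of Wendel~\cite{wendel} and Cover~\cite{cover}. There
it is applied with $p$ and $-p$ carrying equal weight. Reversing
vectors, at the price of a sign, until they all point to one side is the
idea of the Lawrence--Varchenko decomposition; see~\cite{bhs}. What we
have not found in earlier work is their combination into a recursion for
arbitrary distributions (Lemma~\ref{lem:flip}).

\section{Computing the Membership Probability}
\label{sec:mem}

Translate the input so that $q$ is the origin. We write $[E]$ for $1$ if
the statement $E$ holds and $0$ otherwise. For a finite set $X$, put
\[
  s(X)=[\,0\notin\ch X\,].
\]
In particular, $s(\emptyset)=1$.

We solve a slightly more general problem. An \emph{instance} $W$
consists of at most $n$ \emph{groups}, which together hold at most $n$
sites, not necessarily distinct. Each group also has one \emph{null}
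entry. Every entry, site or null, has a real weight. Weights may be
negative and need not sum to $1$. An \emph{outcome} picks one entry from
each group. Its weight $\omega$ is the product of the weights picked,
and $B$ denotes the set of sites picked. The goal is to compute
\[
  Z(W)=\sum_{\text{outcomes}}\omega\, s(B).
\]
If the groups are the uncertain points, the sites are weighted by their
probabilities, and each null entry by the probability of absence, then
$\mu(q)=1-Z(W)$.

Two facts are immediate. First, a site at the origin can be discarded,
together with its weight, because every outcome that picks it has
$s(B)=0$. Second, for $A\subseteq\R^d$, let $w_i(A)$ be the null weight
of group $i$ plus the weights of its sites in $A$. By the distributive
law, the outcomes with $B\subseteq A$ have total weight
\[
  W(A)=\prod_i w_i(A).
\]

\subsection{The two-dimensional case}

Discard the sites at the origin. Below, $\rho$ ranges over the distinct
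open rays from the origin that contain a site, and $H_\rho$ is the open
half-plane to the left of $\rho$. Call $\rho$ a \emph{witness} for $B$
if $B\subseteq H_\rho\cup\rho$ but $B\not\subseteq H_\rho$.

If $B$ has a witness, then $B\ne\emptyset$ and $s(B)=1$, since
$H_\rho\cup\rho$ is convex and avoids the origin. Conversely, if
$B\ne\emptyset$ and $s(B)=1$, then $B$ lies strictly on one side of a
line through the origin, and the most clockwise ray on that side that
meets $B$ is a witness. There cannot be two witnesses, since each would
lie strictly to the left of the other. Hence
\[
  s(B)=[B=\emptyset]+\sum_\rho
  \bigl([B\subseteq H_\rho\cup\rho]-[B\subseteq H_\rho]\bigr).
\]
Multiplying by $\omega$ and summing over the outcomes gives
\begin{equation}\label{eq:plane}
  Z(W)=W(\emptyset)+\sum_\rho\bigl(W(H_\rho\cup\rho)-W(H_\rho)\bigr).
\end{equation}

\paragraph{Evaluating the sum.}
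Sort the sites by angle. Take the rays in counterclockwise order, and
for each one visit $A=H_\rho\cup\rho$ and then $A=H_\rho$. Both ends of
the angular interval $A$ move monotonically, through at most one full
turn. Two pointers therefore maintain the sites in $A$ with $O(n)$
insertions and deletions in all, each of which changes one factor
$w_i(A)$. Store the factors at the leaves of a balanced binary tree
whose inner nodes hold the product of their children. An update then
takes $O(\log n)$ time, and the root holds $W(A)$. This proves the
following.

\begin{theorem}\label{thm:plane}
For any instance $W$ in $\R^2$, the value $Z(W)$ can be computed in
$O(n\log n)$ time and $O(n)$ space.
\end{theorem}

\subsection{The $d$-dimensional case}

Call a vector \emph{positive} if it is nonzero and its first nonzero
coordinate is positive. The positive vectors form a convex set that
avoids the origin. So if all sites are positive, then $s(B)=1$ for every
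outcome, and $Z(W)=W(\R^d)$ is a single product. For $p\ne0$, exactly
one of $p$ and $-p$ is positive. It therefore suffices to know what
happens when a site is replaced by its negative.

For $p\ne0$, let $\pi_p\colon\R^d\to\R^{d-1}$ be a linear map whose
kernel is the line spanned by $p$. For example, choose $k$ with
$p_k\ne0$, send $x$ to $x-(x_k/p_k)p$, and drop the $k$th coordinate.

\begin{lemma}\label{lem:identity}
For every finite $X\subset\R^d$ and every $p\ne0$,
\[
  s(X\cup\{p\})+s(X\cup\{-p\})=s(X)+s(\pi_pX).
\]
\end{lemma}

\begin{proof}
The set $I=\{t\in\R : tp\in\ch X\}$ is an interval, possibly empty. The
origin lies in $\ch(X\cup\{p\})$ exactly when it lies on a segment from
$p$ to a point of $\ch X$, that is, when $I$ contains some $t\le0$.
Likewise, it lies in $\ch(X\cup\{-p\})$ exactly when $I$ contains some
$t\ge0$. It lies in $\ch X$ exactly when $0\in I$, and in
$\ch(\pi_pX)=\pi_p(\ch X)$ exactly when $I\ne\emptyset$. Thus both sides
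equal $2$ if $I$ is empty, and both equal $0$ if $0\in I$. In the
remaining case $I$ is nonempty and lies on one side of $0$, and both
sides equal $1$.
\end{proof}

Let $p\ne0$ be a site of weight $\gamma$ in group $i$ of $W$. We define
two instances.
\begin{itemize}
\item The \emph{flip} $W^p$: replace this site by the site $-p$ with
weight $-\gamma$, and add $\gamma$ to the null weight of group $i$.
\item The \emph{projection} $W/p$, an instance in $\R^{d-1}$: remove
group $i$, and apply $\pi_p$ to all remaining sites, keeping the
weights.
\end{itemize}
Neither has more sites or more groups than $W$.

\begin{lemma}\label{lem:flip}
$Z(W)=Z(W^p)+\gamma\,Z(W/p)$.
\end{lemma}

\begin{proof}
Fix a choice of entries in all groups other than $i$. Let $\omega$ be
the product of their weights and $X$ the set of sites chosen. Such
choices are precisely the outcomes of $W/p$. Only the site $p$ and the
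null entry differ between $W$ and $W^p$, so this choice contributes
\[
  \omega\gamma\,\bigl(s(X\cup\{p\})+s(X\cup\{-p\})-s(X)\bigr)
\]
to $Z(W)-Z(W^p)$. By Lemma~\ref{lem:identity} this equals
$\omega\gamma\,s(\pi_pX)$. Now sum over all choices.
\end{proof}

\paragraph{The algorithm.}
For $d=2$, use Theorem~\ref{thm:plane}. For $d\ge3$, proceed as follows.
\begin{enumerate}
\item Discard the sites at the origin, and set $z\leftarrow0$.
\item For each site $p$ that is not positive, with weight $\gamma$:
compute $Z(W/p)$ recursively, set $z\leftarrow z+\gamma\,Z(W/p)$, and
set $W\leftarrow W^p$.
\item Return $z+W(\R^d)$.
\end{enumerate}
By Lemma~\ref{lem:flip}, Step~2 preserves $z+Z(W)$. Afterwards all sites
are positive, so $Z(W)=W(\R^d)$ and the returned value is correct.

There are at most $n$ flips, and each projection is built in $O(n)$
time. The running time therefore satisfies
\[
  T_d(n)\le n\,T_{d-1}(n)+O(n^2),\qquad T_2(n)=O(n\log n),
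\]
which gives $T_d(n)=O(n^{d-1}\log n)$. Each of the $d-1$ levels of the
recursion stores one instance at a time, so the space is $O(n)$. Since
$\mu(q)=1-Z(W)$ for the input instance, we have proved the main theorem.

\begin{theorem}\label{thm:main}
Fix $d\ge2$. Given uncertain points in $\R^d$ with $n$ sites in total,
in the unipoint or the multipoint model, and any point $q\in\R^d$, the
membership probability $\mu(q)$ can be computed in $O(n^{d-1}\log n)$
time and $O(n)$ space. In particular, the time is $O(n\log n)$ for $d=2$
and $O(n^d)$ for $d\ge3$. No general position assumption is required.
\end{theorem}

\paragraph{Remark.}
The bound $O(n^d)$ does not even need the planar sweep. One can continue
the recursion down to $d=1$, where
\[
  Z(W)=W\bigl((0,\infty)\bigr)+W\bigl((-\infty,0)\bigr)-W(\emptyset)
\]
takes $O(n)$ time. As an illustration, let three points appear at
$(1,0)$, $(-1,1)$ and $(-1,-1)$ with probabilities $a$, $b$ and $c$.
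Flipping the second site adds $b(1-ac)$ to $z$, because the other two
project to opposite sides of the origin. The second group now has null
weight $1$ and the site $(1,-1)$ with weight $-b$. Flipping the third
site adds $c(1-b)$, because $(1,0)$ and $(1,-1)$ project to the same
side. The final product is $(1-b)(1-c)$, and the three terms add up to
$1-abc$, as they should.

\appendix

\section{Removing the Logarithmic Factor}
\label{app:log}

We prove (B) by showing that $T_3(n)=O(n^2)$ is achievable with $O(n^2)$
space. The recurrence then gives $O(n^{d-1})$ for all $d\ge3$. The
logarithm in Theorem~\ref{thm:plane} has two sources, the product tree
and the sorting.

The tree can be replaced by two numbers: the count of factors $w_i(A)$
that are zero, and the product of the others. Using division, an update
takes $O(1)$ time.

The sorting can be shared among the planar calls by point--line duality,
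a standard device also used in \cite{fhks,xlj}. We rely on one published
result: the arrangement of any $n$ lines in the plane, including the
order of the vertices along each line, can be constructed in $O(n^2)$
time and space~\cite{eos}.

Let $v_1,\dots,v_n$ be the nonzero sites at the start of a call in
$\R^3$. Among the functionals $f(x)=x_1+tx_2+t^2x_3$ with
$t=0,\dots,2n$, find one that vanishes at no site. One exists because
each site rules out at most two values of $t$. The points
$u_j=v_j/f(v_j)$ lie in the plane $f=1$. Merge coincident points and
construct the arrangement of their dual lines. For every $k$, this gives
the cyclic order of the lines that join $u_k$ to the other points, and
hence the cyclic order of the planes $\operatorname{span}(v_k,v_j)$
around the line spanned by $v_k$. All of this takes $O(n^2)$ time.

Flips do not change these planes. In the planar call for $p=v_k$, every
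nonzero site has the form $\pm\pi_p(v_j)$, and so lies on the line
$\pi_p(\operatorname{span}(v_k,v_j))$. The cyclic order of these lines
is known. Going around it twice, once for each of the two rays of a
line, lists the sites by angle in $O(n)$ time. Thus each of the at most
$n$ planar calls evaluates \eqref{eq:plane} in $O(n)$ time, and
$T_3(n)=O(n^2)$.

\end{document}
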